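\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\parskip\smallskipamount
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\st}{\overset{\mathrm{st}}{\ge}}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\title[Uniform tail estimates for $\beta$-ensembles]{Uniform tail estimates and stochastic domination for all eigenvalues of $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

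\begin{document}
\begin{abstract}
For every $\beta>0$, we determine both tails of every eigenvalue of the Hermite $\beta$-ensemble up to a polynomial factor. If $\lambda_k$ is the $k$-th largest of $n$ eigenvalues, then $\log\P(\lambda_k\ge x)=-\beta I+O(\log(2+I))$, where $I$ is explicit and the implied constant does not depend on $n$, $k$ or $x$. This one estimate covers the edge and the bulk, and all deviations from the typical scale onwards. It also holds for the Laguerre ensemble away from the hard edge, and for the laws $TW_\beta^{(k)}$ uniformly in $k$. We further describe the law of $\lambda_k$ at finite $n$ through the explosions of a diffusion. This proves Baslingker's conjecture that the $k$-th eigenvalues are stochastically ordered in $\beta$, and gives a finite $n$ form, for all pairs of values of $\beta$, of Pedreira's ordering with exponent $1/3$.
\end{abstract}
\maketitle

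\section{Introduction and statements of main results}

The Hermite and Laguerre $\beta$-ensembles extend the eigenvalue laws of Gaussian and Wishart matrices to all $\beta>0$. Using the tridiagonal models of \cite{DE}, Ram\'irez, Rider and Vir\'ag \cite{RRV} showed that the $k$-th largest eigenvalue has a scaling limit $TW^{(k)}_\beta$. For $k=1$ they found the tail exponents $\frac23\beta t^{3/2}$ and $\frac1{24}\beta t^3$, and Dumaz and Vir\'ag \cite{DV} found the polynomial correction on the right.

Applications usually need such estimates at finite $n$. For $k=1$, the correct powers of $t$ are due to Ledoux and Rider \cite{LR}, and the correct constants to Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK}; see also \cite{BX,WZ}. Baslingker \cite{B26} recently treated fixed $k\ge2$. He obtained the right tail constant for $\beta\in\{1\}\cup[2,\infty)$, and a sharp left tail bound for $\beta=1$, $k=2$ and $t\le n^{1/6-\delta}$. He also conjectured a stochastic ordering in $\beta$ for the $k$-th eigenvalue.

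When $k$ grows with $n$, different regimes have been treated by different methods. Rigidity and Gaussian fluctuations are proved in \cite{Gus,BEY,BMP}, and moderate deviations for the classical values of $\beta$ in \cite{DoE}. Macroscopic deviations are covered by \cite{BAG,BG}. Deviations of the limiting point processes are studied in \cite{HV,Zh,BSZ}. The physics literature contains Coulomb gas computations of the rate function \cite{DM,MNSV,PC} and of corrections to it \cite{BEMN,FW}.

In this paper we prove a single two-sided estimate that is uniform in $n$, $k$ and the size of the deviation, with a logarithmic error in the exponent. We also prove the conjectured ordering.

\subsection{Tail estimates in Hermite and Laguerre $\beta$-ensembles}
The two ensembles are the laws of $\lambda_1>\dots>\lambda_n$ with densities proportional to
\[
\prod_{i<j}(\lambda_i-\lambda_j)^\beta\prod_i e^{-\beta\lambda_i^2/4}
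\qquad\text{and}\qquad
\prod_{i<j}(\lambda_i-\lambda_j)^\beta\prod_i\lambda_i^{\frac\beta2(m-n+1)-1}e^{-\beta\lambda_i/2}\mathbf 1_{\lambda_i>0}.
\]
Here $m>n-1$ is real. In this subsection we take $m\ge n$. Put
\[
\alpha=\frac1\beta-\frac12,\qquad \tilde n=n-\alpha,\qquad
(\sigma(y),p(y))=\begin{cases}(1,\ y/2)&\text{(Hermite)},\\ (y,\ (y-m+n)/2)&\text{(Laguerre)},\end{cases}
\]
and $P=p^2-\tilde n\sigma$. The zeros $e_-<e_+$ of $P$ are $\pm2\sqrt{\tilde n}$ and $(\sqrt{m-\alpha}\pm\sqrt{\tilde n})^2$ respectively. For $a\ge0$ let
\begin{equation}\label{kappa}
\kappa^\pm(a,x)=\frac1\pi\int_{\pm(y-x)>0,\ \sigma(y)>0}\sqrt{\Big(\frac{a\,\sigma(y)}{|y-x|}-P(y)\Big)_+}\ \frac{dy}{\sigma(y)} .
\end{equation}
At $a=0$ this is the mass on one side of $x$ of a semicircle or Marchenko--Pastur measure of total mass $\tilde n$. Write $k^+=k$, $k^-=n+1-k$ and $\hat k=\min(k^+,k^-)$. Define $\gamma_k^\pm\in[e_-,e_+]$ by $\kappa^\pm(0,\gamma_k^\pm)=\min(k^\pm,\tilde n)$. For $\pm(x-\gamma_k^\pm)\ge0$, define $a_k^\pm(x)\ge0$ and the rate function $I_k^\pm$ by
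\begin{equation}\label{rate}
\kappa^\pm(a_k^\pm(x),x)=k^\pm,\qquad I_k^\pm(x)=\bigg|\int_{\gamma_k^\pm}^x\frac{a_k^\pm(y)}{2\sigma(y)}\,dy\bigg| .
\end{equation}
Fix $\varepsilon>0$. In the Hermite case every real number is called \emph{admissible}. In the Laguerre case the admissible numbers are those in $[\varepsilon m,m/\varepsilon]$.

\begin{theorem}\label{t:tails}
For every $\beta>0$ there are $C$ and $n_0$, depending only on $\beta$ and (in the Laguerre case) $\varepsilon$, such that the following holds for all $n\ge n_0$, $m\ge n$ and $1\le k\le n$.
\begin{enumerate}
\item[(i)] If $x\ge\gamma_k^+$ and both numbers are admissible, then
\[
\big|\log\P(\lambda_k\ge x)+\beta I_k^+(x)\big|\le C\log\big(2+I_k^+(x)\big).
\]
\item[(ii)] If $x\le\gamma_k^-$ and both numbers are admissible, then
\[
\big|\log\P(\lambda_k\le x)+\beta I_k^-(x)\big|\le C\log\big(2+I_k^-(x)\big).
\]
\end{enumerate}
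\end{theorem}

We deduce this from a pointwise estimate for the density $f_k$ of $\lambda_k$. Let $\tau_k=\hat k^{-1/3}n^{-1/6}\log(1+\hat k)$ in the Hermite case, and $\sqrt m$ times this quantity in the Laguerre case.

\begin{theorem}\label{t:score}
Under the hypotheses of Theorem \ref{t:tails},
\[
\big|(\log f_k)'(x)+\beta\,(I_k^\pm)'(x)\big|\le\frac{C}{\tau_k+|x-\gamma_k^\pm|}.
\]
\end{theorem}

To state the edge limit, define $b_k^+(t)$ for $t\in\R$ and $b_k^-(t)$ for $t\ge0$ by
\begin{align*}
\frac1\pi\int_0^\infty\sqrt{(b_k^+/u-t-u)_+}\,du&=k,\\
\frac1\pi\int_0^\infty\Big(\sqrt{t+u+b_k^-/u}-\sqrt{t+u}\Big)du&=\frac{2t^{3/2}}{3\pi}-\Big(k-\frac12-\frac1\beta\Big),
\end{align*}
with $b_k^\pm=0$ when there is no positive solution. Let $J_k^+(t)=\frac12\int_{-\infty}^tb_k^+$ and $J_k^-(t)=\frac12\int_0^tb_k^-$.

\begin{corollary}\label{c:TW}
There is $C=C(\beta)$ such that, for all $k\ge1$ and all $t$ as above,
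\[
\big|\log\P(\pm TW_\beta^{(k)}\ge t)+\beta J_k^\pm(t)\big|\le C\log\big(2+J_k^\pm(t)\big).
\]
\end{corollary}

In the bulk, the rate is quadratic with a variance that decreases as the deviation grows.

\begin{corollary}\label{c:bulk}
In the setting of Theorem \ref{t:tails}(i), let $d=k-\kappa^+(0,x)$. If $\sqrt{\log\hat k}\ll d\ll\hat k$ and $\hat k\to\infty$, then
\[
\log\P(\lambda_k\ge x)=-(1+o(1))\,\frac{\beta\pi^2d^2}{2\log(\hat k/d)} .
\]
The same holds for the left tail, with $d=k^--\kappa^-(0,x)$.
\end{corollary}

\begin{remark}
For fixed $k$ and $t\to\infty$, expanding the defining equations gives
\[
J_k^+(t)=\tfrac23kt^{3/2}+O(\log t),\qquad J_k^-(t)=\tfrac1{24}t^3-\tfrac{\sqrt2}3\big(k-\tfrac12-\tfrac1\beta\big)t^{3/2}+O(\log t).
\]
These agree with \cite{B26} and with the predictions of \cite{BEMN,FW}. The logarithmic error cannot be removed. Indeed, for $\beta=2$ one has $J_1^-(t)=t^3/24$ exactly, while $\P(TW_2\le-t)\sim ct^{-1/8}e^{-t^3/12}$ \cite{BBD}. For the Laguerre ensemble we do not treat $x/m\to0$ or $x/m\to\infty$.
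\end{remark}

\subsection{Stochastic domination results}
Pedreira \cite{Ped} showed that $\beta^sTW_\beta$ is stochastically decreasing in $\beta$ for $s\in[\frac13,\frac23]$, and as noted in \cite{B26} the proof applies to every $k$. For $s=\frac23$, a finite $n$ version is known for $\lambda_1$ \cite{B23} and for $\lambda_1+\dots+\lambda_k$ \cite{B26}. It is conjectured in \cite{B26} for $\lambda_k$ itself. For $s=\frac13$, a finite $n$ version is proved in \cite{B26} for the pairs $(\beta_1,\beta_2)=(2/j,2j)$ with $j$ an integer. Part (i) below proves the conjecture, and part (ii) treats $s=\frac13$ for all pairs. We write $\lambda_k(H_{n,\beta})$ and $\lambda_k(L_{n,m,\beta})$ for the two ensembles.

\begin{theorem}\label{t:dom}
Let $0<\beta_1<\beta_2$ and $1\le k\le n_2$. The conditions on $m_1,m_2$ below concern only the Laguerre statements.
\begin{enumerate}
\item[(i)] If $\beta_1n_1\ge\beta_2n_2$ and $\beta_1m_1\ge\beta_2m_2$, then
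\[
\beta_1^{1/2}\lambda_k(H_{n_1,\beta_1})\st\beta_2^{1/2}\lambda_k(H_{n_2,\beta_2}),\qquad
\beta_1\lambda_k(L_{n_1,m_1,\beta_1})\st\beta_2\lambda_k(L_{n_2,m_2,\beta_2}).
\]
\item[(ii)] Let $N_i=\sqrt{\beta_i}\,(n_i-1/\beta_i)$ and $M_i=\sqrt{\beta_i}\,(m_i-1/\beta_i)$. If $N_1\ge N_2$, $M_1\ge M_2\ge N_2$ and $\beta_2(n_2-k+1)>1$, then
\[
\beta_1^{1/4}\lambda_k(H_{n_1,\beta_1})\st\beta_2^{1/4}\lambda_k(H_{n_2,\beta_2}),\qquad
\beta_1^{1/2}\lambda_k(L_{n_1,m_1,\beta_1})\st\beta_2^{1/2}\lambda_k(L_{n_2,m_2,\beta_2}).
\]
\end{enumerate}
\end{theorem}

\subsection{Outline of the proofs}
\subsubsection{\textbf{Tail estimates}}
We condition on $\lambda_k=x$. The loop equations \cite{Joh} of the conditioned ensemble contain one unknown number $A$, which is essentially $-(\log f_k)'(x)$. We first prove an optimal local law in terms of this unknown. The use of second moments of loop equations follows Bourgade, Mody and Pain \cite{BMP}. The conditioning produces an extra term, and log-concavity shows that it has the favourable sign.

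We then determine $A$ from the fact that exactly $k$ eigenvalues lie in $[x,\infty)$. This gives $\kappa^+(A,x)\approx k$, a rule of Bohr--Sommerfeld type; such rules appear formally in \cite{CEM}. A large deviation opens a gap next to $x$, and counting from inside the gap makes the error small enough to be integrated in $x$.

\subsubsection{\textbf{Stochastic domination}}
With a rank one spike, the distribution function of $\lambda_k$ solves a parabolic equation at finite $n$. This is an analogue of the limiting equation of Bloemendal and Vir\'ag \cite{BV}. Related finite $n$ equations appear in \cite{Nag,Rum}. Theorem \ref{t:dom} follows by comparing the drifts of the associated diffusions.

\subsection*{Organization of this paper}
Section \ref{s:local} contains the local law, and Section \ref{s:count} the equation for $A$. Theorems \ref{t:tails} and \ref{t:score} and their corollaries are proved in Section \ref{s:tails}. Theorem \ref{t:dom} is proved in Section \ref{s:dom}, which is independent of the other sections.

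\section{The local law given one eigenvalue}\label{s:local}
Both densities are proportional to
\begin{equation}\label{dens}
\prod_{i<j}(\lambda_i-\lambda_j)^\beta\prod_i\sigma(\lambda_i)^{\beta/2-1}\exp\Big(-\beta\int^{\lambda_i}\frac p\sigma\Big).
\end{equation}
A substitution $y=y_0+cy'$ replaces $\sigma,p,a$ by $\sigma/c^2,\ p/c,\ a/|c|$. It preserves \eqref{kappa}, \eqref{rate} and \eqref{dens}, and it exchanges the two tails if $c<0$. In Sections \ref{s:local}--\ref{s:tails} we therefore consider only the right tail, drop the superscript $+$, and assume
\[
P(y)=\tfrac14(y^2-r^2),\qquad r\asymp\sqrt n,\qquad \sigma(0)=1,\qquad |\sigma'|r\le1,\qquad p'=\tfrac12 .
\]
The constant $\sigma'$ may have either sign. By continuity we may assume $m>n$. Then $p/\sigma$ is either $y/2$, or a constant plus $\frac{(m-n)/2}{z_0-y}$, where $z_0\notin[-r,r]$ is the zero of $\sigma$. If $x\ge-r$ is admissible and $R=\max(r,x)$, then $\sigma(x)\asymp1$ and $|\sigma'|R\lesssim1$. All implied constants depend only on $\beta$ and $\varepsilon$.

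Write $\sigma_i=\sigma(\lambda_i)$. In the coordinates $u_i=\int^{\lambda_i}dy/\sigma$ the density is $e^{-H}$, where
\begin{align}
\partial_iH&=\beta\Big(p(\lambda_i)-\frac{n\sigma'}2\Big)-\frac\beta2\sum_{j\ne i}\frac{\sigma_i+\sigma_j}{\lambda_i-\lambda_j},\notag\\
v^{t}(\nabla^2H)v&=\frac\beta2\sum_i\sigma_iv_i^2+\beta\sum_{i<j}\sigma_i\sigma_j\Big(\frac{v_i-v_j}{\lambda_i-\lambda_j}\Big)^2.\label{hess}
\end{align}
So $H$ is convex. Marginals of log-concave densities are log-concave \cite{Pre}, and hence the density $\sigma f_k$ of $u_k$ is log-concave in $u_k$.

From now on $\E$, $\Var$ and $\|\cdot\|_2$ refer to the law conditioned on $\lambda_k=x$. Put
\[
W_1=-\sum_i\partial_iH=-\frac\beta2\sum_i\big(2p(\lambda_i)-n\sigma'\big),\qquad A=A(x)=-\frac2\beta\,\E W_1 .
\]
Translating all the $u_i$ together and differentiating once and twice, we get
\begin{equation}\label{score}
(\log\sigma f_k)'(x)=-\frac{\beta A(x)}{2\sigma(x)},\qquad \Var W_1\le\frac\beta2\,\E\sum_i\sigma_i .
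\end{equation}
The inequality is a restatement of log-concavity. The function $A$ is nondecreasing, analytic and nonconstant, so it is strictly increasing.

For $z$ with $\eta=\Im z>0$, define
\[
\phi(z)=p(z)+\sum_{i=1}^n\frac{\sigma(z)}{\lambda_i-z},\qquad Q(z)=P(z)-\frac{A\,\sigma(z)}{z-x}.
\]
Let $q$ be a square root of $Q$ with $\Im q\ge0$, and let $\omega=\eta|q|/|\sigma|$.

\begin{proposition}\label{p:local}
There is $K=K(\beta)$ such that, at every $z$ in the upper half-plane,
\begin{gather}
\E[\phi^2+2\alpha\sigma\phi']=Q+O(|\sigma|^2/\eta^2),\label{loop}\\
\|\phi-q\|_2\le5K|\sigma|/\eta,\label{ll}\\
\|\Im\phi\|_2\le2\Im q\qquad\text{if }\omega\ge2K.\label{im}
\end{gather}
\end{proposition}

\begin{proof}
Let $v$ be a smooth real function with $v$ and $\sigma v'$ bounded. Write $v_i=v(\lambda_i)$ and
\[
W_v=\sum_{i\ne k}\sigma_iv'(\lambda_i)-\sum_iv_i\partial_iH,\qquad
B_v=\sum_{i\ne k}\sigma_i^2v'(\lambda_i)^2+v^t(\nabla^2H)v .
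\]
Let $\tilde v=v-v(x)$. For small $t$, the map $u_i\mapsto u_i+t\tilde v_i$ preserves the ordering and the constraint $\lambda_k=x$. Differentiating this change of variables at $t=0$ gives
\[
\E W_{\tilde v}=0,\qquad \E W_{\tilde v}^2=\E B_{\tilde v},\qquad \E[W_{\tilde v}W_1]=\frac\beta2\,\E\sum_i\sigma_i\tilde v_i .
\]
Since $W_v=W_{\tilde v}+v(x)W_1$, we have $\E W_v=-\beta v(x)A/2$. By \eqref{hess} and \eqref{score},
\begin{equation}\label{var}
\Var W_v\le\E B_{\tilde v}+\frac\beta2\,\E\sum_i\sigma_i\big(2v(x)\tilde v_i+v(x)^2\big)=\E B_v .
\end{equation}

We apply this to the real and imaginary parts of $v(y)=1/(y-z)$. Since $(v_i-v_j)/(\lambda_i-\lambda_j)=-v_iv_j$, a direct computation gives
\[
-\frac2\beta\,\sigma(z)W_v=\phi^2+2\alpha\sigma\phi'-P-\frac{2\sigma(z)\sigma(x)}{\beta(z-x)^2}.
\]
Taking expectations and using $\sigma(x)/|z-x|\le2|\sigma(z)|/\eta$ proves \eqref{loop}. Next let
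\[
Y=\frac{\Im\phi}\eta=\frac12+\sum_i\sigma_i|v_i|^2 .
\]
Both $|\phi'|$ and $\sigma(x)/|z-x|^2$ are at most $Y$, and \eqref{var} gives $\E|W_v-\E W_v|^2\lesssim\E Y^2$. Hence, for some $K=K(\beta)$,
\begin{equation}\label{self}
\|\phi^2-q^2\|_2\le e\,\|\Im\phi\|_2,\qquad e:=K|\sigma|/\eta .
\end{equation}

Suppose first that $|q|\ge2e$. As $\max|\phi\pm q|\ge|q|$, we have
\[
\Im\phi\le\Im q+\min|\phi\mp q|\le\Im q+|\phi^2-q^2|/|q| .
\]
With \eqref{self} this proves \eqref{im}, and in particular $\Im q>0$. Since $|\phi+q|\ge\Im q$, it follows that $\|\phi-q\|_2\le2e$. If instead $|q|<2e$, then \eqref{self} gives $\|\phi\|_2^2\le|q|^2+e\|\phi\|_2$. So $\|\phi\|_2\le3e$ and $\|\phi-q\|_2\le5e$.
\end{proof}

\section{Counting the eigenvalues to the right of $x$}\label{s:count}
\subsection{A cubic polynomial}
Let $x\ge-r$ be admissible and let $0<a\lesssim R^3$. Consider
\[
F(y)=(y-x)(y^2-r^2)-4a\sigma(y).
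\]
This cubic is negative on $[x,R]$. It is positive at $+\infty$, and also at $z_0$ if $\sigma'<0$. So it has a root $b>R$ with $\sigma(b)>0$. With $u=y-x$ and $w=b-x$, write $F=(u-w)(u+g_1)(u+g_2)$, where $g:=|g_1|\le h:=|g_2|$. Comparing coefficients gives
\begin{equation}\label{vieta}
g_1+g_2=b+x>0,\qquad g_1g_2w=4a\sigma(x),\qquad g_1g_2\frac{\sigma(b)}{\sigma(x)}-w(g_1+g_2)=x^2-r^2 .
\end{equation}
Thus $g_1,g_2$ are either positive, or complex conjugates with positive real part. Set
\[
t=\big||x|-r\big|,\qquad \xi=\sqrt{a/R},\qquad S=\sqrt{h(g+w)},\qquad M=gS .
\]
Let $\Lambda=\log(2+t/\xi)$ if $x\le r$, and $\Lambda=1$ if $x>r$. Finally, let $d(a,x)=\kappa(a,x)-\kappa(0,x)$.

\begin{lemma}\label{l:cubic}
We have $g,h,w\lesssim R$ and $S^2\asymp R(t+\xi)$. Moreover $g\asymp\xi^2/(t+\xi)$ if $x\le r$, and $g\asymp t+\xi$ if $x\ge r$. Finally,
\begin{equation}\label{dk}
\partial_a\kappa\asymp\Lambda/S,\qquad d(a,x)\asymp a\Lambda/S .
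\end{equation}
In particular, $d(a',x)\asymp d(a,x)$ implies $a'\asymp a$.
\end{lemma}

\begin{proof}
We have $F=u^3+2xu^2+(x^2-r^2+O(\xi^2))u-4a\sigma(x)$, with $|x^2-r^2|\asymp Rt$. Let $\rho_1\ge\rho_2\ge\rho_3$ be the moduli of the roots. The sizes of the coefficients and the identity $w+g_1+g_2=2b$ give $\rho_1\asymp R$. Hence $\rho_2\rho_3\asymp\xi^2$. The linear coefficient has modulus at most $3\rho_1\rho_2$, and at least $\rho_1\rho_2/2$ if $\rho_2\ge4\rho_3$. It follows that $\rho_2\asymp t+\xi$, and $S^2\asymp\rho_1\rho_2\asymp R(t+\xi)$.

If $x\ge r$, the last identity in \eqref{vieta} gives $wR\lesssim gh$. So $w\lesssim g$ and $g\asymp\rho_2$. If $x\le r$, the same identity gives $g\le4w$, unless $\sigma(b)<\sigma(x)/2$. In the latter case $w\gtrsim1/|\sigma'|\gtrsim R$. Either way $g\asymp\rho_3$ and $\min(h,w)\asymp\rho_2$.

For $u>0$ we have $(u+g_1)(u+g_2)\asymp(u+g)(u+h)$. Therefore
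\begin{equation}\label{ell}
\partial_a\kappa=\frac1\pi\int_0^w\frac{du}{\sqrt{u(u+g_1)(u+g_2)(w-u)}}\asymp\frac{\log(2+\min(h,w)/g)}{S}\asymp\frac\Lambda S .
\end{equation}
For $a'\le a$ we have $S(a')\gtrsim(a'/a)^{1/4}S(a)$ and $\Lambda(a')\le\Lambda(a)+\log(a/a')$. Integrating \eqref{ell} now gives the second part of \eqref{dk}, and also $d(a',x)\lesssim(a'/a)^{1/2}d(a,x)$.
\end{proof}

\subsection{The equation for $A$}
\begin{proposition}\label{p:count}
Let $x\ge-r$ be admissible and suppose that $A=A(x)>0$. Then $A\lesssim R^3$ and, with $M$ evaluated at $a=A$,
\[
|\kappa(A,x)-k|\lesssim\frac1{1+M}.
\]
\end{proposition}

\begin{proof}
At $z=x+iR$ we have $|\phi|\lesssim R$ deterministically. So \eqref{ll} gives $|q|\lesssim R$ there, and hence $A\lesssim R^3$. We now use the notation above with $a=A$, and write $\kappa=\kappa(A,x)$.

In the quadrant $\{\eta>0,\ \Re u>-\Re g_1\}$, where $u=z-x$, we have
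\begin{equation}\label{q}
q=\tfrac12\sqrt{u+g_1}\,\sqrt{u+g_2}\,\sqrt{u-w}\,/\sqrt u
\end{equation}
with principal roots, because the right side has positive imaginary part. Let $\mu=\E\phi$. This function maps the upper half-plane to itself, so $|\mu'/\mu|\le1/\eta$. In the quadrant, define the harmonic function
\[
\Theta(z)=\Im\bigg[\int_b^z\frac{q-p}\sigma+\E\sum_i\log(z-\lambda_i)-\alpha\log\mu(z)\bigg].
\]
The integrand equals $-(\tilde n+A/u)/(q+p)$. It is real and regular on $(b,\infty)$, since $q(z_0)=p(z_0)>0$ if $z_0>b$. At infinity it is $-\tilde n/z+O(z^{-2})$. As $-\tilde n+n-\alpha=0$, we see that $\Theta(y+i\eta)\to0$ as $\eta\to\infty$.

By \eqref{loop} and \eqref{ll},
\[
2\mu(q-\mu)=Q-\mu^2-(q-\mu)^2=2\alpha\sigma\mu'+O(|\sigma|^2/\eta^2).
\]
We use this when $\omega\ge10K$, in which case $|\mu|\ge|q|/2$. Otherwise we use \eqref{ll} directly. The result is
\begin{equation}\label{grad}
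|\nabla\Theta|=\Big|\frac{q-\mu}\sigma-\alpha\frac{\mu'}\mu\Big|\lesssim\frac1{\eta(1+\omega)} .
\end{equation}

\emph{Step 1: $|\kappa-k|\lesssim1$.} Let
\[
\tilde\omega(\eta)^2=\frac{\eta(\eta+g)(\eta+h)(\eta+w)}{(1+|\sigma'|\eta)^2}.
\]
On the line $z=x+i\eta$ we have $\omega\lesssim\tilde\omega$, and $\omega\asymp\tilde\omega$ for $\eta\notin[g/2,2g]$. Since $|\sigma'|h\lesssim1$, the function $\tilde\omega(\eta)/\sqrt\eta$ is increasing up to a constant factor. Choose $\eta_0$ with $\tilde\omega(\eta_0)=1$. Integrating \eqref{grad} over $[\eta_0,\infty)$ gives $|\Theta(x+i\eta_0)|\lesssim1$. On the other hand, since $\lambda_k=x$,
\[
(\Theta+\alpha\arg\mu)(x+i\eta_0)=\pi\big(k-\tfrac12-\kappa\big)+\int_0^{\eta_0}\Re\frac{q-\mu}\sigma(x+i\eta)\,d\eta .
\]
The contribution of $q/\sigma$ to the integral is $O(\tilde\omega(\eta_0))=O(1)$. The function $G=\mu/\sigma$ also maps the upper half-plane to itself. Any such function satisfies
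\[
\Big|\int_0^{\eta_0}\Re G(x+i\eta)\,d\eta\Big|\lesssim\eta_0|G(x+i\eta_0)| .
\]
This follows from the Nevanlinna representation and the bound $|\arctan s-\frac s{1+s^2}|\lesssim\frac{s^2}{1+s^2}$. By \eqref{ll} the right side is $O(1)$, which completes Step 1.

We may now assume that $M$ exceeds a large constant. This forces $\Re g_1\ge g/\sqrt2$. Indeed, otherwise $Q$ has a zero at distance $g$ from $x$ with $\eta\asymp g$. There $|\mu|\lesssim1/g$ by \eqref{ll}. The bound $|\mu'/\mu|\le1/\eta$ and \eqref{ll} then give $S\asymp|q(x+2ig)|\lesssim1/g$, that is, $M\lesssim1$.

Let $g_0=c_0g$, where the constant $c_0\le1/2$ is so small that $\sigma\asymp1$ on $[x-g_0,x]$. Put
\[
J=[x-\tfrac45g_0,\ x-\tfrac25g_0],\qquad J'=[x-g_0,\ x-\tfrac15g_0].
\]
Formula \eqref{q} shows that $|q/\sigma|\gtrsim S$ in the half-strip above $[x-g_0,x]$, and that $|q|\asymp S$ in its part where $|u|\asymp g$. Also $q>0$ on $J'$, and $\Im q(y+i\eta)\lesssim S\eta/g$ for $y\in J'$ and $\eta\le g$. Take $\eta_1=C/S$, with $C$ so large that $\omega\ge10K$ at this height. Then \eqref{im} gives
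\begin{equation}\label{gap}
\|\Im\phi(y+i\eta_1)\|_2\lesssim1/g,\qquad y\in J'.
\end{equation}
Integrating over $J'$, we find that the number $T$ of eigenvalues in $J'$ satisfies $\|T\|_2\lesssim1$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ to the left of $J$ and to $1$ to its right, with $|\chi^{(j)}|\lesssim g^{-j}$ for $j\le3$. Write $\chi_j=\chi(\lambda_j)$ and $U=\sum_{j>k}\chi_j$.

\emph{Step 2: $|k+\E U-\kappa|\lesssim1/M$.} By \eqref{grad}, in the half-strip we have $|\nabla\Theta|\lesssim1/(S\eta^2)$ and $|\Theta|\lesssim1/(S\eta)$. Let $V(\eta)=\int\chi'(y)\Theta(y+i\eta)\,dy$. Since $\Theta$ is harmonic, $|V''|=|\int\chi'''\Theta|\lesssim1/(g^2S\eta)$. Hence
\[
V(0+)=V(g)-gV'(g)+\int_0^g\eta V''(\eta)\,d\eta=O(1/M).
\]
By the definition of $\Theta$,
\[
V(0+)=\pi(k+\E U-\kappa)-\alpha\lim_{\eta\to0}\int\chi'(y)\arg\mu(y+i\eta)\,dy .
\]
The function $\arg\mu$ is positive, bounded and harmonic. By the Poisson formula, the last limit is at most $Cg^{-1}\int_J\arg\mu(y+i\eta_1)\,dy$. At height $\eta_1$ we have $\Re\mu\gtrsim S$ by \eqref{ll}, and $\Im\mu\lesssim1/g$ by \eqref{gap}. So the limit is $O(1/M)$.

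\emph{Step 3: $\E U\lesssim1/M$.} The density vanishes when two eigenvalues meet. For $j>k$, integration by parts in \eqref{dens} therefore gives
\begin{equation}\label{ibp}
\E\chi'(\lambda_j)=\beta\,\E\Big[\chi_j\Big(\frac{p(\lambda_j)+\alpha\sigma'}{\sigma_j}+\sum_{i\ne j}\frac1{\lambda_i-\lambda_j}\Big)\Big].
\end{equation}
Let $\psi=\phi/\sigma$ and $\eta=\zeta g_0$, with $\zeta$ a small constant. The kernel
\[
\mathcal K(s)=\frac1s-\frac s{s^2+\eta^2}=\frac{\eta^2}{s(s^2+\eta^2)}
\]
is odd. It satisfies $0<s\mathcal K(s)\le1$, and $|\mathcal K(s)|\le5\zeta\eta/(s^2+\eta^2)$ for $|s|\ge g_0/5$. When $\chi_j\neq0$, the inner bracket in \eqref{ibp} equals
\[
\Re\psi(\lambda_j+i\eta)+\sum_{i\ne j}\mathcal K(\lambda_i-\lambda_j)+\frac{m-n}2\,\mathcal K(z_0-\lambda_j)+O(1/g),
\]
where the term with $z_0$ is absent in the Hermite case.

Multiply by $\chi_j$ and sum over $j>k$. The terms with $i\le k$ are nonnegative. A pair $k<i<j$ contributes $-(\chi_i-\chi_j)\mathcal K(\lambda_i-\lambda_j)$. If $\lambda_i-\lambda_j<g_0/5$ and $\chi_i\ne\chi_j$, then both points lie in $J'$. Such pairs contribute at least $-CT^2/g$. The remaining pairs and the terms with $z_0$ contribute at least $-5\zeta\sum_{i>k}\chi_i\Im\psi(\lambda_i+i\eta)$. Since also $\sum\chi'(\lambda_j)\lesssim T/g$, we obtain
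\begin{equation}\label{stray}
\E\sum_{j>k}\chi_j\Big[(\Re\psi-5\zeta\Im\psi)(\lambda_j+i\eta)-C/g\Big]\lesssim1/g .
\end{equation}

On the segment $[x-g_0,x]+i\eta$, formula \eqref{q} gives $|\arg(q/\sigma)|\le\pi/4+O(\zeta)$. Fix $\zeta$ so small that $\Re(q/\sigma)-5\zeta\Im(q/\sigma)\ge|q/\sigma|/2$ there. Let $X$ be the supremum of $|\psi-q/\sigma|$ over the segment. By \eqref{ll} and the mean value inequality, $\|X\|_2\lesssim1/g$. As $M$ is large, \eqref{stray} yields
\[
cS\,\E U\le C/g+2\,\E[UX]
\]
for some constant $c>0$. Also $U\lesssim g\Im\psi(x+i\eta)\lesssim g(S+X)$. Separating the cases $X\le cS/4$ and $X>cS/4$, we get $2UX\le\frac c2SU+CgX^2$. Hence $S\,\E U\lesssim1/g$. Steps 2 and 3 together prove the proposition.
\end{proof}

\section{Upper and lower bounds for the tails}\label{s:tails}
Let $\gamma=\gamma_k^+$ and $x=\gamma+\delta$ be admissible, with $\delta\ge0$. Put
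\[
\ell=\hat k^{-1/3}n^{-1/6},\qquad D=\hat k\ell,\qquad \tau=\ell\log(1+\hat k),\qquad d=k-\kappa(0,x).
\]
Note that $rD\ell^2\asymp1$ and $d=d(a_k(x),x)$. If $a/R^3$ is large, then $\kappa(a,x)\gtrsim\sqrt{aR}$. Hence $a_k(x)\lesssim R^3$, and Lemma \ref{l:cubic} applies at $a=a_k(x)$.

\begin{lemma}\label{l:scales}
If $\delta\ge\ell$, then at $a=a_k(x)$ we have $\Lambda/S+g\Lambda\gtrsim\tau+\delta$ and
\[
a_k(x)\asymp\Gamma(\delta):=\min\Big\{\frac{r\delta(D+\delta)}{\log(2+D/\delta)},\ k\sqrt{\delta(r+\delta)}\Big\}.
\]
Moreover, in that case $d\gtrsim\delta/\ell$ if $x\le r$, and $d(1+\sqrt r\,t^{3/2})\gtrsim\delta/\ell$ if $x>r$. If $\delta\lesssim\ell$, then $a_k(x)\lesssim1/\tau$.
\end{lemma}

\begin{proof}
The density of $\kappa(0,\cdot)$ is $\rho(y)=\sqrt{r^2-y^2}/(2\pi\sigma(y))$. Let $D_0=r-|\gamma|$. The function $\sigma$ is affine, lies in $[0,2]$ on $[-r,r]$, and satisfies $\sigma(\gamma)\asymp1$. So the mass of $\rho$ between $\gamma$ and the nearest edge is of order $\sqrt rD_0^{3/2}$. It follows that $D_0+n^{-1/6}\asymp D$. We have $d=\int_\gamma^{x\wedge r}\rho+(k-\tilde n)_+$, and we solve for $\xi$ in the relation
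\[
d\asymp\sqrt R\,\xi^2\Lambda/\sqrt{t+\xi}
\]
given by \eqref{dk}. There are three cases.

(a) \emph{$\delta\le D_0/2$.} Here $t\asymp D_0\asymp D$ and $d\asymp\sqrt{rD}\,\delta$. So $\xi\lesssim D$ and $\xi^2\Lambda\asymp D\delta$. This gives
\[
\Lambda\asymp\log(2+D/\delta),\qquad a_k\asymp rD\delta/\Lambda,\qquad g\Lambda\asymp\delta,\qquad S\asymp1/\ell .
\]
If $\delta\le\tau$, then $\Lambda\gtrsim\log(1+\hat k)$, so $\Lambda/S\gtrsim\tau$.

(b) \emph{$\delta>D_0/2$ and $x\le r$.} Here $\delta\gtrsim D\gtrsim\tau$, $t\le3\delta$ and $k\ge d\asymp\sqrt r\,\delta^{3/2}$. So $\xi\asymp g\asymp\delta$, $\Lambda\asymp1$ and $a_k\asymp r\delta^2$.

(c) \emph{$x>r$.} Let $\Delta=r-\gamma$. Then $\delta=t+\Delta\gtrsim D$ and $d=k\asymp\sqrt r\Delta^{3/2}$. If $t\le\Delta$ then $\xi\asymp\Delta$, and otherwise $\xi\lesssim t$. So $g\asymp t+\xi\asymp\delta$ and $a_k\asymp k\sqrt{R\delta}$, where $R\asymp r+\delta$.

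In each case the assertions for $\delta\ge\ell$ follow. Now let $\delta\lesssim\ell$. If $\hat k$ is large, the computation in (a) applies. If $\hat k$ is bounded, then $t\lesssim n^{-1/6}$ and $d\lesssim1$, so $a_k\lesssim n^{1/6}$. In both cases $a_k\lesssim1/\tau$.
\end{proof}

We have $\gamma\le\gamma_k^-$, and the mass of $\rho$ between these points is at most $\frac12+\frac1\beta$. Hence
\begin{equation}\label{centres}
0\le\gamma_k^--\gamma\lesssim\ell .
\end{equation}
Below we use points within $O(\tau)$ of $\gamma$ or $x$. For $n\ge n_0$, these are admissible once $\varepsilon$ is replaced by $\varepsilon/2$.

\begin{proof}[Proof of Theorem \ref{t:score}]
We first show that $A(x)<0$ implies $\delta\lesssim\ell$. If $x\le r$, apply Proposition \ref{p:count} to the reflected ensemble. It gives $\kappa^-(|A|,x)\le n-k+C$, that is,
\begin{equation}\label{refl}
d+\big(\kappa^-(|A|,x)-\kappa^-(0,x)\big)\lesssim1 .
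\end{equation}
Lemma \ref{l:scales} then gives $\delta\lesssim\ell$.

If $x>r$, then $A(r)<A(x)<0$. Using \eqref{refl} at the point $r$ together with \eqref{dk}, we get $k\lesssim1$ and $|A(x)|\lesssim r^{1/3}$. Let $\eta=r^{-1/3}$ and suppose that $t/\eta$ is large. At $z=x+i\eta$ we have $\Re Q\gtrsim Rt$ and $|\Im Q|\lesssim R\eta$. Hence $\omega\ge2K$ and $\eta\Im q\lesssim(\eta/t+\eta^4)^{1/2}$. But $\eta\Im\phi\ge\sigma(x)\gtrsim1$ because $\lambda_k=x$. This contradicts \eqref{im} for $n\ge n_0$. So $t\lesssim\eta$, and again $\delta\lesssim\ell$.

Since $A$ is strictly increasing, $A(x)>0$ whenever $\delta\ge C_1\ell$, where $C_1$ is a large constant. For such $x$, Proposition \ref{p:count} gives
\begin{equation}\label{err}
|d(A,x)-d|\le C/(1+M(A)).
\end{equation}
If $x>r$, then $M(A)\gtrsim\sqrt r\,t^{3/2}$ by Lemma \ref{l:cubic}. So by Lemma \ref{l:scales}, whether or not $x>r$, the right side of \eqref{err} is at most $d/2$ once $C_1$ is large. Lemma \ref{l:cubic} now gives
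\begin{equation}\label{comp}
A(x)\asymp a_k(x)\asymp\Gamma(\delta),\qquad\delta\ge C_1\ell .
\end{equation}
Thus $g$, $S$ and $\Lambda$ change only by bounded factors as $a$ moves from $A$ to $a_k$. From \eqref{err}, \eqref{dk} and Lemma \ref{l:scales},
\begin{equation}\label{main}
|A-a_k|\lesssim\frac S{\Lambda(1+gS)}=\frac1{\Lambda/S+g\Lambda}\lesssim\frac1{\tau+\delta}.
\end{equation}

For $\delta\le C_1\ell$, monotonicity and \eqref{comp} give $A(x)\le A(\gamma+C_1\ell)\lesssim1/\tau$. The reflected form of \eqref{comp}, with \eqref{centres}, gives $-A(x)\lesssim1/\tau$ in the same way. Since $a_k\lesssim1/\tau$, the estimate $|A-a_k|\lesssim1/(\tau+\delta)$ holds in this range too. Finally, $|\sigma'/\sigma(x)|\lesssim1/R\lesssim1/(\tau+\delta)$, so the theorem follows from \eqref{score}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tails}]
Let $s=\ell\sqrt{\log(1+\hat k)}$. The function $\Gamma$ is increasing, and it satisfies $\Gamma(2\delta)\lesssim\Gamma(\delta)$ and $\Gamma(s)\asymp1/s$. Fix a large constant $C_2$. We claim that
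\begin{equation}\label{mills}
\P(\lambda_k\ge x)\asymp f_k(x)/\Gamma(\delta),\qquad\delta\ge C_2s .
\end{equation}
For the upper bound, \eqref{score} gives $\sigma(x)f_k(x)=\frac\beta2\int_x^\infty Af_k\ge\frac\beta2A(x)\P(\lambda_k\ge x)$. For the lower bound, note that $1/\Gamma(\delta)\lesssim s\lesssim\delta$. So \eqref{comp} shows that $f_k\asymp f_k(x)$ on $[x,x+1/\Gamma(\delta)]$.

The interval $[\gamma_k^--C_2s,\ \gamma+C_2s]$ has length of order $s$, and $|A|\lesssim1/s$ on it. Hence $f_k$ varies there by a bounded factor. By \eqref{mills} and its reflected form, the mass outside this interval is comparable to the mass inside. Therefore $f_k\asymp1/s$ on the interval. This proves the theorem for $\delta\le C_2s$, since $I_k\lesssim1$ there.

For $\delta\ge C_2s$, integrating Theorem \ref{t:score} and using \eqref{mills} gives
\[
\log\P(\lambda_k\ge x)=-\beta I_k(x)-\log(s\Gamma(\delta))+O\big(\log(2+\delta/\tau)\big).
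\]
Here $1\lesssim s\Gamma(\delta)\lesssim(\delta/s)^C$ and $I_k(x)\gtrsim\delta\Gamma(\delta)\gtrsim\delta/s\gtrsim\delta/\tau$. So the last two terms are $O(\log(2+I_k(x)))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:TW}]
In the Hermite case, $n^{1/6}(\lambda_k-2\sqrt n)$ converges in law to $TW_\beta^{(k)}$ \cite{RRV}. Put $x=r\pm tn^{-1/6}$ and $a=bn^{1/6}$, and write the equation for $a_k^-$ as
\[
\kappa^-(a,x)-\kappa^-(0,x)=\kappa^+(0,x)-\big(k-\tfrac12-\tfrac1\beta\big).
\]
The region $y\le0$ contributes $O(n^{-1/3})$ to the left side. By dominated convergence, the equations for $a_k^\pm$ converge to those for $b_k^\pm$. They are strictly monotone in $b$, and $n^{-1/6}a_k^\pm$ is locally bounded by Lemma \ref{l:scales}. Hence $I_k^\pm(x)\to J_k^\pm(t)$. Now pass to the limit in Theorem \ref{t:tails}, using the continuity of $J_k^\pm$. Where $J_k^\pm$ vanishes, the claim follows by monotonicity in $t$.
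\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bulk}]
We are in case (a) of Lemma \ref{l:scales}, with $\delta\ll D$. Thus $g\ll\min(h,w)$ and $\log(D/g)\sim\log(\hat k/d)$, and \eqref{vieta} gives $hw\sim r^2-x^2$. By \eqref{ell},
\[
\partial_a\kappa\sim\frac{\log(D/g)}{\pi\sqrt{r^2-x^2}},\qquad\text{so}\qquad I_k'(x)=\frac{a_k}{2\sigma}\sim\frac{\pi^2\rho(x)\,d}{\log(\hat k/d)} .
\]
Since $\partial_xd=\rho$, integration gives $I_k\sim\pi^2d^2/(2\log(\hat k/d))$. This tends to infinity, and Theorem \ref{t:tails} applies.
\end{proof}

\section{Stochastic domination}\label{s:dom}
We return to the original units. Let $G_{n,k}(x)$ denote $\P(\sqrt\beta\,\lambda_k(H_{n,\beta})>x)$ or $\P(\beta\lambda_k(L_{n,m,\beta})>x)$, with $G_{n,0}=1$. In the Laguerre case $x>0$, and $G_{n-1,k-1}$ refers to the parameters $(n-1,m-1)$.

Consider the following diffusions, started from $\theta_0=0$. In the Hermite case,
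\[
d\theta=2\sqrt\theta\,dB+(\theta^2-x_t\theta+\beta n)\,dt,\qquad x_t=x+\beta t .
\]
In the Laguerre case,
\[
d\theta=2\sqrt{\theta(1-\theta)}\,dB+\big(\beta n(1-\theta)+(\beta m-2)\theta-x_t\theta(1-\theta)\big)dt,\qquad x_t=xe^{\beta t}.
\]
Let $T$ be the time at which $\theta$ reaches $+\infty$ or $1$, respectively.

\begin{proposition}\label{p:diff}
For $1\le k\le n$ we have $G_{n,k}(x)=\E[G_{n-1,k-1}(x_T);\ T<\infty]$.
\end{proposition}

\begin{proof}
We add a spike $\theta$ to the matrix models of \cite{DE}. Let $F(x,\theta)$ be the probability that the $k$-th eigenvalue exceeds $x$, and let $\<\cdot\>$ denote expectation restricted to this event. A vector field that preserves the event gives an identity by integration by parts. There are no boundary terms, because in each field below $\dot c_j$ is a multiple of $c_j$.

\emph{Hermite ensemble.} The matrix is tridiagonal, with independent diagonal entries $a_i\sim N(\theta\mathbf 1_{i=1},2)$ and squared off-diagonal entries $c_i\sim\chi^2_{\beta(n-i)}$. The Toda field $\dot a_i=c_i-c_{i-1}$, $\dot c_i=c_i(a_{i+1}-a_i)$ preserves the spectrum \cite{Mos} and the measure $\prod da_i\prod dc_i/c_i$. The field $\dot a_1=a_1-x$, $\dot c_1=c_1$ preserves the event by Sylvester's law of inertia. With $Z=a_1-\theta$, these two fields give
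\[
\beta\<\textstyle\sum a_i\>=\beta n\<a_1\>-\theta\<c_1\>,\qquad \<c_1\>=\<2+\beta(n-1)-(a_1-x)Z\>.
\]
Differentiating the density gives $2F_\theta=\<Z\>$ and $4F_{\theta\theta}=\<Z^2-2\>$. Translating all the $a_i$ gives $2F_x=\<\theta-\sum a_i\>$. Combining these identities, we get
\[
\beta F_x+2\theta F_{\theta\theta}+(\theta^2-x\theta+\beta n)F_\theta=0 .
\]

\emph{Laguerre ensemble.} The matrix is $XX^t$, where $X$ is lower bidiagonal. Its squared entries are independent, with $c_{2i-1}\sim\chi^2_{\beta(m-i+1)}$ on the diagonal and $c_{2i}\sim\chi^2_{\beta(n-i)}$ below it. The spike multiplies $c_1$ by $(1-\theta)^{-1}$. The Toda field is now $\dot c_j=c_j(c_{j+1}-c_{j-1})$.

The Schur complement of the first entry of $XX^t-x$ depends on $c_1,c_2$ only through $c_2/(c_1-x)$. So the field $\dot c_1=c_1(c_1-x)$, $\dot c_2=c_1c_2$ preserves the event. With $Z=(1-\theta)c_1-\beta m$, the two fields give
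\[
\beta\<\textstyle\sum c_j\>=\beta n\<c_1\>-\theta\<c_1c_2\>,\qquad \<c_1c_2\>=\<(2+\beta(n-1))c_1-(c_1-x)Z\>.
\]
For $\mathcal D=(1-\theta)\partial_\theta$ we have $2\mathcal DF=\<Z\>$ and $4\mathcal D^2F=\<Z^2-2Z-2\beta m\>$. Scaling all the $c_j$ gives $2xF_x=\<\beta mn+\theta c_1-\sum c_j\>$. Hence
\[
\beta xF_x+2\theta(1-\theta)F_{\theta\theta}+\big(\beta n(1-\theta)+(\beta m-2)\theta-x\theta(1-\theta)\big)F_\theta=0 .
\]

In both cases $F(x_t,\theta_t)$ is a bounded martingale up to time $T$, and it starts from $G_{n,k}(x)$. On $\{T<\infty\}$ the first matrix entry tends to infinity. By the Schur complement formula, the martingale then tends to $G_{n-1,k-1}(x_T)$. It remains to show that it tends to $0$ on $\{T=\infty\}$.

In the Hermite case let $z=\theta-x_t$, $w=\theta=z+x_t$ and $\mathsf b(z)=z$. In the Laguerre case let $z=-\log(x_t(1-\theta))$, $w=x_te^z-1$ and $\mathsf b(z)=\beta m-e^{-z}$. Then $F$ is at most $G_{n,1}(-z)$ or $G_{n,1}(e^{-z})$, respectively. So it suffices to show that the event $E=\{T=\infty,\ \inf_tz_t>-\infty\}$ is null. By It\^o's formula,
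\[
dz=2\sqrt w\,dB+\big(w\,\mathsf b(z)+\beta(n-1)\big)dt .
\]
On $E$ the clock $s=\int w\,dt$ tends to infinity. In this clock, from any time $t_0$ on, $z$ dominates the solution of $d\zeta=2\,d\tilde B+\mathsf b(\zeta)\,ds$ started at $z_{t_0}$. With probability at least $c(z_{t_0})$, where $c$ is positive and increasing, $\zeta$ tends to $+\infty$ exponentially (Hermite) or linearly (Laguerre). In that case $w$ grows exponentially in $s$, so $\int ds/w<\infty$, which is incompatible with $E$. Thus $\P(E\mid\mathcal F_{t_0})\le1-c(z_{t_0})$, and L\'evy's zero-one law gives $\P(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dom}]
We use induction on $k$, the case $k=0$ being trivial. Since $\beta_1<\beta_2$, the hypotheses are preserved when $k$, $n_i$ and $m_i$ are all decreased by one. Each $G_{n,k}$ is nonincreasing. By Proposition \ref{p:diff}, it therefore suffices to start the two diffusions at the same level, in the units of the theorem, and to couple them as follows: whenever the second explodes, the first has already exploded at a level that is no higher.

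(i) Drive both diffusions by the same Brownian motion. We have $x_t^{(1)}\le x_t^{(2)}$, so the drift of the first is at least that of the second. The comparison theorem \cite[Theorem IX.3.7]{RY}, applied after localization, gives $T_1\le T_2$. Hence $x^{(1)}_{T_1}\le x^{(2)}_{T_2}$.

(ii) In the Hermite case set $y=\beta^{-1/4}x$, $s=\beta^{3/4}t$ and $u=\beta^{-1/8}\sqrt\theta$. In the Laguerre case set $y=\beta^{-1/2}x$, $s=\beta t$ and $u=\arcsin\sqrt\theta$. The level becomes $y_s=y+s$ or $y_s=ye^s$, and it is the same for both values of $\beta$. Since $\beta_in_i>1$, no local time at $0$ appears in It\^o's formula. We obtain
\[
\sqrt{\beta_i}\,du_i=dB_s+\tfrac12b_i(u_i,y_s)\,ds,\qquad
b_i(u,y)=\begin{cases}u^3-yu+N_i/u&\text{(Hermite)},\\ N_i\cot u+M_i\tan u-y\sin u\cos u&\text{(Laguerre)}.\end{cases}
\]
Again we use the same $B$ for both. We have $b_1\ge b_2$, and $b_2$ is strictly convex in $u$.

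The minimizer $u_*(y)$ of $b_2$ is nondecreasing in $y$. In the Hermite case this is because $3u_*^2-N_2/u_*^2=y$. In the Laguerre case, $M_2\ge N_2$ gives $u_*\le\pi/4$, and $\partial_y\partial_ub_2=-\cos2u\le0$ on $(0,\pi/4]$.

Let $\varrho=\sqrt{\beta_1/\beta_2}$ and $\bar u=\varrho u_1+(1-\varrho)u_*(y_s)$. As $\bar u$ lies between $u_*$ and $u_1$, convexity gives $b_2(\bar u,y_s)\le b_1(u_1,y_s)$. Since $u_*(y_s)$ is nondecreasing in $s$,
\[
\sqrt{\beta_2}\,d(u_2-\bar u)\le\tfrac12\big(b_2(u_2,y_s)-b_2(\bar u,y_s)\big)ds .
\]
Initially $u_2=0<\bar u$. The process $\bar u$ stays bounded away from $0$, and $b_2$ is locally Lipschitz away from $0$. By Gronwall's inequality, $u_2\le\bar u\le\max(u_*,u_1)$ until the first explosion. So $u_2$ cannot explode before $u_1$, which completes the induction.
\end{proof}

\end{document}
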